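\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{thm-restate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\PoA}{\mathtt{PoA}}
\DeclareMathOperator{\OPT}{\mathtt{OPT}}
\DeclareMathOperator{\dist}{dist}
\newcommand{\E}{\mathbb{E}}
\newcommand{\then}[1]{\mathbin{\triangleright_{#1}}}
\newcommand{\norm}[1]{\lVert #1\rVert_p}

\title{Search Races in Arbitrary Environments:\\ Restarts and a Price of Anarchy of Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A fixed prize is offered to the first of $k\ge2$ searchers to find a treasure. The searchers have equal abilities and cannot watch each other. How much slower are they than an optimally coordinated team? We answer this for every search problem in which a searcher may give up and start again. The expected running time of every equilibrium is at most $4+1/(2^{k-1}-1)$ times the optimum. The constant $4$ cannot be improved, and as $k$ grows no anonymous reward mechanism does better. More generally, suppose that tied winners receive at most $b$ prizes in total, that starting again after time $t$ takes a further $(\gamma-1)t$, and that running time is measured in the $L_p$ norm. Then the price of anarchy is finite if and only if $k>b\gamma^p$, and we determine its exact limit as $k$ grows. For example, in an unknown graph two racers can be arbitrarily slow, three are always within a constant factor of the optimum, and the limit is $7+4\sqrt3$.
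\end{abstract}

\section{Introduction}

Scientific credit, patents and bug bounties all go to whoever gets there first. Such a prize is a crude way of organizing a search. Its sponsor needs to know nothing about the problem, and the prize is the same whether it is claimed tomorrow or in a century. Competitors duplicate each other's work, chase quick wins and neglect long shots. It is natural to ask how much time can be lost in this way.

Korman and Rodeh \cite{KR} studied this game for one search problem, in which players open one box per round. They found the best symmetric reward policy for maximizing the probability of success by a deadline. They also pointed out that the standard tool for such bounds, due to Vetta \cite{Vetta}, does not apply to the running time. They asked how the guarantees depend on the policy, and called for a game theoretic treatment of other search frameworks, such as graph exploration and search on the grid.

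This paper treats these frameworks together. We allow any search space, any prior and arbitrary adaptive strategies. Our one structural assumption is that a searcher can abandon its current attempt and begin another. This suffices for a constant price of anarchy, although no player is ever paid for speed. When restarting is free, the constant tends to $4$. This is also the price that identical non-coordinating algorithms must pay in the box problem, even when they are fully obedient \cite{FKR16}. In the worst case and for large $k$, therefore, neither selfishness nor the generality of the problem costs anything beyond the lack of coordination.

\subsection{The Search Race}

\subsubsection{Search Problems}

A \emph{search problem} consists of a hidden state $\omega\in\Omega$ with a known distribution $f$, a set $\mathcal S$ of \emph{strategies}, and a \emph{finding time} $T(A,\omega)\in[1,\infty]$ for each $A\in\mathcal S$ and $\omega\in\Omega$. The state describes both the treasure and the environment. A strategy is a complete deterministic plan. It may adapt to whatever the searcher sees of the environment, but not to the actions of other searchers. We usually write $T(A)$ for $T(A,\omega)$, and we assume that all maps are measurable.

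\subsubsection{Restarts}

\begin{definition}
Let $\gamma\ge1$. A problem is \emph{$\gamma$-restartable} if for all $A,B\in\mathcal S$ and $t\ge0$ there is a strategy $A\then{t}B\in\mathcal S$ such that, in every state,
\begin{align}
T(A\then{t}B)&\le T(A)\quad\text{if } T(A)\le t, \tag{R1}\label{R1}\\
T(A\then{t}B)&\le \gamma t+T(B). \tag{R2}\label{R2}
\end{align}
\end{definition}

Informally, $A\then{t}B$ follows $A$ until time $t$, returns to the start by time $\gamma t$, and then follows $B$. Here are the main examples.
\begin{itemize}
\item \emph{Boxes and tests} ($\gamma=1$). This includes the problem of \cite{KR}. The boxes may also have different inspection times, one test may cover a set of boxes, and tests may be subject to precedence constraints.
\item \emph{Computation} ($\gamma=1$). The state is an input or an oracle, and a strategy is an algorithm together with its random seed. An algorithm may be aborted and replaced by another.
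\item \emph{Walking} ($\gamma=2$). Searchers start from a common source in an undirected graph or a metric space, which may be unknown to them. They restart by retracing their steps.
\end{itemize}

\subsubsection{Policies and Equilibria}

Each of $k\ge2$ players picks a strategy $A_i$. The \emph{running time} is $\tau=\min_i T(A_i)$. Following \cite{KR}, rewards are given by a \emph{congestion policy}, a non-negative non-increasing function $C$ with $C(1)=1$. If $\tau<\infty$ and exactly $\ell$ players find the treasure at time $\tau$, each of them gets $C(\ell)$. All other rewards are $0$. Finding the treasure earlier never lowers a player's reward. The \emph{budget} of the policy is
\[
b=\max_{1\le\ell\le k}\ \ell\, C(\ell).
\]
Both the sharing policy, $C(\ell)=1/\ell$, and the exclusive policy, $C(\ell)=0$ for $\ell>1$, have budget $1$.

By an \emph{equilibrium} we mean a correlated equilibrium. This is a random profile $(A_1,\dots,A_k)$, independent of $\omega$, such that no player $i$ can raise its expected reward by playing $\phi(A_i)$ instead of $A_i$, for any map $\phi:\mathcal S\to\mathcal S$. Pure and mixed Nash equilibria are special cases. All our lower bounds hold for Nash equilibria.

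\begin{observation}\label{obs:exist}
If $\Omega$ is finite and all finite finding times are integers, then a symmetric Nash equilibrium exists.
\end{observation}
\begin{proof}
By Dickson's lemma, the set of vectors $(T(A,\omega))_{\omega\in\Omega}$ has finitely many minimal elements, and every vector lies above one of them. Keep one strategy for each minimal vector. The resulting finite symmetric game has a symmetric equilibrium \cite{Nash}. Since the omitted strategies are weakly dominated, this is an equilibrium of the whole game.
\end{proof}

\subsubsection{Evaluating Policies}

For $p\ge1$, let $\norm{\tau}=(\E\,\tau^p)^{1/p}$. The benchmark is the best team of $k$ searchers who divide the work in advance:
\[
\OPT_p=\inf_{O_1,\dots,O_k\in\mathcal S}\ \norm{\min_i T(O_i)}.
\]
Like the players, the team members do not communicate during the search. The \emph{price of anarchy} $\PoA_p(C,k,\gamma)$ is the supremum of $\norm{\tau}/\OPT_p$ over all $\gamma$-restartable problems with $\OPT_p<\infty$ and all their equilibria. The case $p=1$ is the expected running time.

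\subsection{On the Difficulty of Bounding the Running Time}

Most bounds on the price of anarchy relate the sum of the utilities to the social objective. Under the sharing policy that sum is $1$ whenever the treasure is eventually found, so it says nothing about the running time. Indeed, some assumption on the problem is needed. The following example adapts one of Immorlica et al.\ \cite{Duel}.

\begin{claim}
Without restarts, the sharing policy has an unbounded price of anarchy for every $k$.
\end{claim}
\begin{proof}
There are two strategies. The first always takes time $2$. The second takes time $H>2$ on a set of states of probability $1/(2k)$, and time $1$ otherwise. If everyone plays the second, each gets $1/k$, and a deviator gets $1/(2k)$. This equilibrium has $\E\,\tau\ge H/(2k)$, while $\OPT_1\le2$.
\end{proof}

The tools developed for boxes do not carry over either. There, a player can change one round of its plan and keep the rest, which leads to the matrices and the greedy strategies of \cite{KR}. In a general problem, an attempt may be useless until it is completed. Moreover, a player who is delayed by a single step may lose \emph{all} of its future reward to rivals following the same route.

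Our deviations accept this loss. At time $t$, a player gives up its plan entirely and runs the strategies of the optimal team one after another, with geometrically growing time limits. Summed over the players, the loss is at most $b$ times the probability that the treasure is still missing at time $t$. The gain can be larger, because a treasure that the equilibrium finds late is captured by several of the deviations. Integrating over $t$ turns this comparison of probabilities into a comparison of running times.

\subsection{Our Results}

\subsubsection{General Congestion Policies}

For $b,\gamma,p\ge1$, let $c(b,\gamma,p)$ be the unique root $c>1$ of
\begin{equation}\label{eq:c}
\left(\frac{c-1}{\gamma}\right)^{p}+\Bigl((b\,c^p)^{1/(p+1)}-1\Bigr)^{p+1}=b\,c^p .
\end{equation}
For $p=1$ this is a quadratic equation in $\sqrt c$, and
\[
c(b,\gamma,1)=\Bigl(\gamma\sqrt b+\sqrt{\gamma^2b-\gamma+1}\Bigr)^2 .
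\]
Our main theorem covers all policies, restart costs and norms.

\begin{restatable}{theorem}{thmMain}\label{thm:main}
Let $k\ge2$, let $\gamma,p\ge1$, and let $C$ be a congestion policy of budget $b$.
\begin{enumerate}
\item $\PoA_p(C,k,\gamma)$ is finite if and only if $k>b\gamma^p$.
\item $\PoA_p(C,k,\gamma)\ge c(b,\gamma,p)$.
\item $\PoA_p(C,k,\gamma)\le c(b,\gamma,p)+K\theta^k$ for $k\ge K$, where $K$ and $\theta<1$ depend only on $b,\gamma,p$.
\end{enumerate}
\end{restatable}

Thus both the threshold and the limit depend on the policy only through its budget. With free restarts, the limit for the expected running time is $c(b,1,1)=4b$. Note that the game does not depend on $p$, so the same equilibria satisfy the bounds for all norms at once.

\subsubsection{Free Restarts}

In the most natural case the bounds are explicit for every $k$.

\begin{restatable}{theorem}{thmFour}\label{thm:four}
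For every $k\ge2$ and every policy $C$ of budget $1$,
\[
4\ \le\ \PoA_1(C,k,1)\ \le\ 4+\frac1{2^{k-1}-1}.
\]
\end{restatable}

A designer might hope to do better with rewards that depend on the prior, on the time, or on the players' actions. As long as the mechanism is anonymous, it has a symmetric equilibrium in the finite box game. The lower bound of \cite{FKR16} then gives a ratio of at least $4k^2/(k+1)^2$ (see Appendix~\ref{apx:anon}). Hence \emph{a fixed prize is asymptotically optimal among all anonymous mechanisms}, in the worst case over $1$-restartable problems.

Fraigniaud, Korman and Rodeh \cite{FKR16,FKR19} showed that in the box problem, dispensing with coordination costs a factor that tends to $4$. Applying Theorem~\ref{thm:four} to the symmetric equilibrium of Observation~\ref{obs:exist} shows that this is not special to boxes.

\begin{corollary}
Consider a $1$-restartable problem with finitely many states and integer times. There is a single randomized strategy which, when run independently by $k$ searchers, has expected running time at most $\bigl(4+1/(2^{k-1}-1)\bigr)\OPT_1$.
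\end{corollary}

\subsubsection{Searching in Graphs}

In an \emph{unknown graph problem}, the state is an undirected unweighted graph with a source $s$ and a treasure node $z\ne s$. A searcher starts at $s$ and traverses one edge per round. It sees the name and the ports of its current node, but not where an unexplored port leads.

\begin{restatable}{theorem}{thmUnknown}\label{thm:unknown}
Consider unknown graph problems, a policy of budget $1$, and $p=1$. The price of anarchy is infinite for $k=2$, is less than $39$ for every $k\ge3$, and tends to $7+4\sqrt3\approx13.93$ as $k\to\infty$.
\end{restatable}

Two players suffice if a searcher always knows a shortest way back. The next theorem covers the racing versions of the $k$-traveling repairman problem \cite{FHR}, of Bayesian search on the grid (cf.\ \cite{ANTS}), and of tree exploration.

\begin{restatable}{theorem}{thmKnown}\label{thm:known}
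Let the treasure be at a random node of a known weighted undirected graph, or of an unknown tree. For every $k\ge2$ and every policy of budget $1$, every equilibrium satisfies $\E\,\tau\le\bigl(7+2/(2^{k-1}-1)\bigr)\OPT_1$.
\end{restatable}

\subsubsection{Unequal Players and Feedback}

Finally, we examine our two assumptions on the players. Suppose first that each player has its own set of strategies, reflecting its own speed, tools or private information. A fixed prize now fails, since a player who alone can find the treasure has no reason to hurry. A prize that decays with time repairs this, and gives a running time counterpart of Vetta's bound.

\begin{restatable}{theorem}{thmUnequal}\label{thm:unequal}
Suppose that each player has its own $1$-restartable set of strategies. Let $C$ have budget $1$, and let each of $\ell$ tied winners get $C(\ell)/\tau$. Then every equilibrium satisfies $\E\,\tau\le\kappa\OPT_1$, where $\kappa<5.36$ is the root of $\kappa=2+2\ln\kappa$ with $\kappa>2$.
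\end{restatable}

Second, players who can watch each other can collude, even in the simplest problem.

\begin{restatable}{theorem}{thmWatch}\label{thm:watch}
Consider the sharing policy with $k\ge3$ players and $n\ge2ke^{12k}$ equally likely boxes. In each round a player opens a box or stays idle, and all moves are then made public. For every $D$ there is a Nash equilibrium in which no box is opened during the first $D$ rounds.
\end{restatable}

\subsection{Related Works}

The closest work is \cite{KR}, from which we take the congestion policies and the questions above. The constant $4$ for non-coordinating search in boxes is due to \cite{FKR16,FKR19}. For the probability of success, the relevant results are Vetta's factor $2$ \cite{Vetta}, Gairing's factor $e/(e-1)$ for covering games \cite{Gairing}, and the one-round analyses in \cite{KO,CK}. These bounds do not control the running time, which may be dominated by events of tiny probability.

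Immorlica et al.\ \cite{Duel} introduced duels between algorithms, and showed that a race along paths with random lengths has an unbounded price of anarchy. Dehghani et al.\ \cite{Dehghani} proved that in the ranking duel, the cost of a minimax ranking is at most $3$ times the optimum. These papers evaluate the individual competitors, whereas we compare the winner with a coordinated team.

Economists have described how racing distorts search in a number of specific models \cite{FR,BL,HS,LW}. Races for a moving target and races with faulty advice are solved in \cite{Duvocelle} and \cite{AB}. We are not aware of an earlier constant bound on the running time of equilibria, relative to a coordinated team, for a general class of search problems.

Our proofs borrow several ideas. Summing one deviation per player is the smoothness method \cite{Vetta,Roughgarden}. Randomized deviations that depend on the player's own action appear in \cite{ST}. Geometrically growing attempts are classical for restarts \cite{LSZ} and for minimum latency \cite{Blum}, and averaging over their scale appears in \cite{GK}. The constant $4$ also governs the greedy algorithm \cite{FLT} and local search \cite{HLW} for min-sum set cover. Theorem~\ref{thm:watch} uses trigger strategies, as in the folk theorem for repeated games.

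\section{The Restart Inequality}\label{sec:restart}

Throughout this section, fix a $\gamma$-restartable problem, a policy of budget $b$, and an equilibrium $(A_1,\dots,A_k)$ with running time $\tau$. Fix also a team $O_1,\dots,O_k$ whose running time $\tau^*=\min_iT(O_i)$ satisfies $\norm{\tau^*}<\infty$. Indices of players are taken modulo $k$.

\begin{lemma}\label{lem:restart}
Let $1\le m\le k$ and $t,L_0,\dots,L_{m-1}\ge0$, where $L_{m-1}$ may be infinite. Set $a_j=\gamma(t+L_0+\dots+L_{j-1})$. Then
\[
b\cdot\Pr(\tau>t)\ \ge\ \sum_{j=0}^{m-1}\Pr\bigl(\tau^*\le L_j\ \text{ and }\ a_j+\tau^*<\tau\bigr).
\]
\end{lemma}
\begin{proof}
Consider the deviation of player $i$ from $A_i$ to
\[
A_i'=A_i\then{t}\Bigl(O_i\then{L_0}\bigl(O_{i+1}\then{L_1}(\cdots\then{L_{m-2}}O_{i+m-1})\bigr)\Bigr).
\]
Applying \eqref{R2} $j+1$ times, and then \eqref{R1} if $j<m-1$, gives
\begin{equation}\label{eq:slot}
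T(O_{i+j})\le L_j\quad\Longrightarrow\quad T(A_i')\le a_j+T(O_{i+j}).
\end{equation}
Fix the state and the realized profile. Let $u_i$ be the reward of player $i$, and let $u_i'$ be its reward when it alone deviates. Let $J$ be the set of indices $j$ with $\tau^*\le L_j$ and $a_j+\tau^*<\tau$. We claim that
\begin{equation}\label{eq:pointwise}
\sum_i(u_i'-u_i)\ \ge\ |J|-b\cdot\mathbf 1[\tau>t].
\end{equation}

Suppose that $\tau\le t$. Then $J$ is empty, since $a_j\ge t$. A player with $u_i>0$ has $T(A_i)=\tau\le t$, so by \eqref{R1} its deviation does not delay it. Hence $u_i'\ge u_i$ for all $i$.

Suppose that $\tau>t$. We have $\sum_iu_i\le b$. Choose $r$ with $T(O_r)=\tau^*$. For each $j\in J$, Eq.~\eqref{eq:slot} shows that player $r-j$, when deviating, finds the treasure strictly before time $\tau$. None of its rivals does, so $u'_{r-j}=1$. These players are distinct because $m\le k$, and so $\sum_iu_i'\ge|J|$.

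This proves \eqref{eq:pointwise}. At equilibrium, the expectation of its left side is at most $0$.
\end{proof}

We now make the time limits proportional to $t$ and integrate. Since we do not yet know that $\norm{\tau}$ is finite, we work with $\tau_H=\min(\tau,H)$ for a finite $H$.

\begin{lemma}\label{lem:integrated}
Let $1\le m\le k$ and $1=\lambda_0<\lambda_1<\dots<\lambda_m\le\infty$. If $x=\norm{\tau_H}/\norm{\tau^*}$ is at least $1$, then
\begin{equation}\label{eq:integrated}
b\,x^p\ \ge\ \sum_{j=0}^{m-1}\left[\left(\frac{x-1}{\gamma\lambda_j}\right)^{p}-\frac1{(\lambda_{j+1}-\lambda_j)^p}\right].
\end{equation}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:restart} with $L_j=(\lambda_{j+1}-\lambda_j)t$, so that $a_j=\gamma\lambda_jt$. Multiply by $pt^{p-1}$ and integrate over $0<t<H$. The left side becomes $b\,\E\,\tau_H^p$. The $j$-th event on the right holds whenever
\[
\frac{\tau^*}{\lambda_{j+1}-\lambda_j}<t<\frac{(\tau_H-\tau^*)_+}{\gamma\lambda_j},
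\]
where $y_+=\max(y,0)$. This interval, which may be empty, lies within $(0,H)$. So the $j$-th term contributes at least
\[
\frac{\E\,(\tau_H-\tau^*)_+^p}{(\gamma\lambda_j)^p}-\frac{\E\,(\tau^*)^p}{(\lambda_{j+1}-\lambda_j)^p}.
\]
By Minkowski's inequality, $\norm{(\tau_H-\tau^*)_+}\ge\norm{\tau_H}-\norm{\tau^*}$. Dividing by $\norm{\tau^*}^p$ gives the result.
\end{proof}

If every solution $x\ge1$ of \eqref{eq:integrated} is at most some $x_0\ge1$, then $\PoA_p(C,k,\gamma)\le x_0$. To see this, let $H\to\infty$ by monotone convergence, and take the infimum over teams.

\section{General Policies}\label{sec:general}

\thmMain*

Both directions rest on the same inequality for the constant $c$.

\begin{lemma}\label{lem:c}
Eq.~\eqref{eq:c} has a unique root $c>1$. For every $\beta\in(1,\infty]$,
\begin{equation}\label{eq:key}
\left(\frac{c-1}{\gamma}\right)^{p}-\frac1{(\beta-1)^p}\ \le\ b\,c^p\,(1-\beta^{-p}),
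\end{equation}
and equality holds for some finite $\beta^*>1$.
\end{lemma}
\begin{proof}
After division by $c^p$, Eq.~\eqref{eq:c} reads
\[
\gamma^{-p}(1-1/c)^p+\bigl(b^{1/(p+1)}-c^{-p/(p+1)}\bigr)^{p+1}=b .
\]
The left side is continuous and strictly increasing on $[1,\infty)$. It is less than $b$ at $c=1$ and tends to $b+\gamma^{-p}$. So the root exists and is unique.

Set $u=(bc^p)^{1/(p+1)}>1$ and $h(\beta)=u^{p+1}\beta^{-p}-(\beta-1)^{-p}$. Then $h'(\beta)>0$ exactly when $\beta/(\beta-1)>u$. Thus $h$ attains its maximum at $\beta^*=u/(u-1)$, where it equals $(u-1)^{p+1}$. By \eqref{eq:c}, we get $((c-1)/\gamma)^p+h(\beta)\le bc^p$, with equality at $\beta^*$. This is \eqref{eq:key}.
\end{proof}

\subsection{Upper Bounds}

Fix $\beta>1$, and apply Lemma~\ref{lem:integrated} with $m=k$ and $\lambda_j=\beta^j$. Writing $S_k=\sum_{j=0}^{k-1}\beta^{-jp}$, we obtain
\begin{equation}\label{eq:g}
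g(x):=\frac{(1-1/x)^p}{\gamma^p}-\frac1{(\beta-1)^px^p}\ \le\ \frac b{S_k}.
\end{equation}
The function $g$ has a positive derivative on $(1,\infty)$ and tends to $\gamma^{-p}$.

Suppose that $k>b\gamma^p$. For $\beta$ close enough to $1$ we have $S_k>b\gamma^p$, that is, $b/S_k<\gamma^{-p}$. Then \eqref{eq:g} bounds $x$, which proves the ``if'' part of Item~1.

For Item~3, take $\beta=\beta^*$. Equality in \eqref{eq:key} says that $g(c)=b(1-\beta^{-p})$, so \eqref{eq:g} becomes
\[
g(x)\ \le\ \frac{g(c)}{1-\beta^{-pk}}=g(c)+O(\beta^{-pk}).
\]
Since $g$ is increasing and $g'(c)>0$, this gives $x\le c+O(\beta^{-pk})$ for all large $k$. The constants depend only on $b,\gamma,p$.

\subsection{Lower Bounds}\label{sec:lower}

It remains to prove Item~2 and the ``only if'' part of Item~1. One construction gives both. For Item~2 we set $c=c(b,\gamma,p)$. For Item~1 we assume that $k\le b\gamma^p$ and set $c=\infty$, with $1/c=0$.

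The idea is that the treasure can be reached in two ways. There are $k$ \emph{tunnels}, all of which lead to it at almost the same depth. There are also $k$ \emph{rays}, one of which leads to it about $c$ times faster. A team would divide the rays among its members. The racers instead enter the tunnels, drawn by a good chance of immediate success. After that none of them turns back, since doing so forfeits the race in the tunnels.

\subsubsection{The Construction}

The tunnels and rays are called \emph{legs}. A strategy is a finite or infinite sequence of \emph{excursions}. Each excursion specifies a leg and a depth $d\in[1,\infty]$, and lasts $\gamma d$ time units. If it starts at time $a$ and the treasure is accessible on its leg at depth $y\le d$, then it finds the treasure at time $a+y$.

The treasure will never be accessible at a depth below $1$, and so the problem is $\gamma$-restartable. Indeed, to form $A\then{t}B$, cut $A$ at the depth it has reached by time $t$, discard the last excursion if that depth is below $1$, and append $B$. The retained depths sum to at most $t$, so $B$ starts by time $\gamma t$.

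Let $N$ be a large integer, let $\eta=1/k$ and $\delta=\gamma/2$, and choose $\ell\le k$ with $\ell C(\ell)=b$. The state is determined by three independent random variables:
\begin{itemize}
\item a number $Z\ge1$ with $\Pr(Z=1)=1-\eta$ and $\Pr(Z>y)=\eta y^{-p}$ for all $y\ge1$;
\item a uniformly random set $W$ of $\ell$ tunnels;
\item a uniformly random ray $r$.
\end{itemize}
Define
\[
X=\min(\lceil Z\rceil,N+1),\qquad Y=\lceil Z/c+1+\delta\rceil .
\]
The treasure is accessible at depth $X$ in the tunnels of $W$, and at depth $X+\delta$ in the other tunnels. If $1<Z\le N$, it is also accessible at depth $Y$ on ray $r$.

\subsubsection{A Slow Equilibrium}

\begin{lemma}\label{lem:herd}
The profile in which each player $i$ makes one infinite excursion into tunnel $i$ is a Nash equilibrium.
\end{lemma}
\begin{proof}
In this profile each player gets $(\ell/k)C(\ell)=b/k$ in expectation. Consider a deviation of player $i$, and let $t\ge1$ be the depth of its first excursion. Some rival always finds the treasure by time $X+\delta$. Every excursion after the first starts at time at least $\gamma>\delta$, so if it enters a tunnel it earns nothing.

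If the first excursion is on a ray, then the deviator earns nothing when $Z=1$. Its expected reward is then at most $\eta\le b/k$. So assume that the first excursion enters some tunnel $j$.

\medskip\noindent\textbf{The first excursion.} This excursion can succeed only if $X\le t$. We claim that for any given $X$, its expected reward is at most $b/k$. This is clear if $j=i$, so let $j\ne i$.

If $j\in W$, which has probability $\ell/k$, the deviator ties with all rivals whose tunnels are in $W$, including player $j$. It gets at most $C(\max(\ell,2))$. If $j\notin W$, it can be rewarded only when $W=\{i\}$, and then it gets at most $C(2)$. For $\ell\ge2$ the expectation is therefore at most $\ell C(\ell)/k=b/k$. For $\ell=1$ it is at most $2C(2)/k\le b/k$. In total, the first excursion earns at most $(b/k)\Pr(X\le t)$.

\medskip\noindent\textbf{The later excursions.} It suffices to show that these earn at most $(b/k)\Pr(X>t)$. If $t\ge N+1$, they all arrive too late. Otherwise $\Pr(X>t)\ge\Pr(Z>t)=\eta t^{-p}$, and it suffices to bound their total reward by $(b/k)\eta t^{-p}$.

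Consider a later excursion on a ray, with starting time $a\ge\gamma t$ and depth $d$. It can be rewarded only if its ray is $r$, and $Z>1$, $Y\le d$ and $a+Y\le X+\delta$. Since $X\le Z+1$ and $Y\ge Z/c+1+\delta$, these conditions imply
\begin{equation}\label{eq:window}
Z>1,\qquad (1-1/c)\,Z\ge a,\qquad Z/c\le d .
\end{equation}

Suppose that $c=\infty$. Then any reward from the later excursions requires $Z>1$ and $Z\ge\gamma t$. This has probability $\eta(\gamma t)^{-p}$, which is at most $(b/k)\eta t^{-p}$ because $k\le b\gamma^p$.

Suppose that $c$ is finite. By \eqref{eq:window}, the excursion is rewarded with probability at most
\[
\frac{\eta}{k\,c^p}\left[\left(\frac{c-1}{a}\right)^{p}-\frac1{d^p}\right]_+
\ \le\ \frac{b\eta}{k}\,\gamma^p\left(\frac1{a^p}-\frac1{(a+\gamma d)^p}\right).
\]
The inequality is \eqref{eq:key} with $\beta=1+\gamma d/a$, multiplied by $\eta\gamma^p/(kc^pa^p)$. Now $a+\gamma d$ is the starting time of the next excursion, and the second excursion starts at time $\gamma t$. So these bounds, summed over all later excursions, telescope to at most $(b/k)\eta t^{-p}$.
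\end{proof}

\subsubsection{A Fast Team}

Let $\mu=\norm{\min(Z,N)}$. Then
\[
\mu^p=1+\int_1^Npy^{p-1}\cdot\eta y^{-p}\,dy=1+\eta p\ln N,
\]
so $\mu\to\infty$ as $N\to\infty$. The equilibrium of Lemma~\ref{lem:herd} has $\norm{\tau}=\norm{X}\ge\mu$.

Let member $i$ of a team explore tunnel $i$ to depth $1$, then ray $i$ to depth $\lceil N+1+\delta\rceil$, and finally tunnel $i$ to infinite depth. If $Z=1$, the team succeeds at time $1$. If $1<Z\le N$, it succeeds by time $\gamma+Y=Z/c+O(1)$. If $Z>N$, which has probability $\eta N^{-p}$, it succeeds by time $O(N)$. The hidden constants do not depend on $N$. By Minkowski's inequality,
\[
\OPT_p\le\mu/c+O(1).
\]
Letting $N\to\infty$ gives $\PoA_p(C,k,\gamma)\ge c$, both for finite $c$ and for $c=\infty$. This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Policies of Budget One}

In this section $b=p=1$, and we write $\varepsilon=2^{1-k}$.

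\subsection{Free Restarts}

\thmFour*
\begin{proof}
The lower bound is Item~2 of Theorem~\ref{thm:main}, since $c(1,1,1)=4$. For the upper bound, apply Lemma~\ref{lem:integrated} with $m=k$, $\lambda_j=2^j$ for $j<k$, and $\lambda_k=\infty$. This gives
\[
x\ \ge\ (x-1)\sum_{j=0}^{k-1}2^{-j}-\sum_{j=0}^{k-2}2^{-j}=(2-\varepsilon)(x-1)-(2-2\varepsilon).
\]
Therefore $x\le(4-3\varepsilon)/(1-\varepsilon)=4+1/(2^{k-1}-1)$.
\end{proof}

\subsection{Unknown Graphs}

\thmUnknown*
\begin{proof}
These problems are $2$-restartable, and $c(1,2,1)=7+4\sqrt3$. The upper bound on the limit thus follows from Theorem~\ref{thm:main}. For $k\ge3$, apply Lemma~\ref{lem:integrated} with $m=3$ and $(\lambda_0,\dots,\lambda_3)=(1,\frac54,\frac{25}{16},\infty)$. It gives $x\ge1.22(x-1)-7.2$, and so $x<39$.

For the lower bounds, we realize the construction of Section~\ref{sec:lower} as a graph, with $\gamma=2$, $\delta=1$ and $\ell=1$. Each tunnel is a path from $s$ to $z$, of length $X$ or $X+1$. If $1<Z\le N$, ray $r$ is a path of length $Y$ from $s$ to $z$. Every other ray is a path of length $N+3$ from $s$ to a dead end. The paths are otherwise disjoint. Nodes other than $s$ and $z$ are named by their leg and depth, and ports are numbered in the same way in all states.

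In the profile of Lemma~\ref{lem:herd}, a deviator's rivals find the treasure by time $N+2$. Until that time, the deviator sees nothing that depends on the state unless it reaches $z$. Its strategy therefore amounts to a fixed walk along the legs. Replace each maximal stay in a leg by one excursion to the greatest depth reached during that stay. This delays no first visit to any node, so by Lemma~\ref{lem:herd} the deviation is not profitable.

The fast team's strategies are also walks in this graph. Hence the ratio is at least $7+4\sqrt3$ for every $k\ge2$. For $k=2$ we have $k\le b\gamma^p$, and the ratio is unbounded.
\end{proof}

\subsection{Known Graphs and Unknown Trees}

The slow equilibrium above relies on players being far from the source along the only route that they know. If they know a shortest route, the first restart is cheaper.

\thmKnown*
\begin{proof}
Let $\dist(v)$ be the distance of node $v$ from the source, and let $z$ be the treasure node. Along any walk, the \emph{return time}, defined as the current time plus $\dist$ of the current node, never decreases. In both settings a searcher knows what its return time will be after its next step, and it knows a shortest path to the source.

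Change the first restart in the proof of Lemma~\ref{lem:restart} as follows. Player $i$ follows $A_i$ until its next step would make the return time exceed $t$. It then takes a shortest path to the source, arriving by time $t$, and continues as before with $\gamma=2$. Eq.~\eqref{eq:slot} now holds with $a_j=t+2(L_0+\dots+L_{j-1})$. Moreover, no winner is delayed when $\tau+\dist(z)\le t$. Splitting the argument according to this event instead of $\tau\le t$ gives
\[
\Pr(\tau+\dist(z)>t)\ \ge\ \sum_{j=0}^{k-1}\Pr(\tau^*\le L_j\ \text{ and }\ a_j+\tau^*<\tau).
\]
Take $L_j=2^{j-1}t$ for $j<k-1$ and $L_{k-1}=\infty$, so that $a_j=2^jt$. Integrate over $0<t<H$ as in Lemma~\ref{lem:integrated}. Since $\dist(z)\le\tau^*$, the left side becomes at most $\E\,\tau_H+\E\,\tau^*$. With $x=\E\,\tau_H/\E\,\tau^*$, we get
\[
x+1\ \ge\ (x-1)\sum_{j=0}^{k-1}2^{-j}-\sum_{j=0}^{k-2}2^{1-j}=(2-\varepsilon)(x-1)-(4-4\varepsilon).
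\]
Therefore $x\le(7-5\varepsilon)/(1-\varepsilon)=7+2/(2^{k-1}-1)$. Now let $H\to\infty$.
\end{proof}

\section{Unequal Players and Feedback}

\subsection{A Decaying Prize}

Here each player $i$ has its own set $\mathcal S_i$ satisfying \eqref{R1} and \eqref{R2} with $\gamma=1$. The benchmark ranges over teams with $O_i\in\mathcal S_i$. Private information is covered by letting the strategies in $\mathcal S_i$ depend on a signal that is part of $\omega$.

\thmUnequal*
\begin{proof}
Fix a team whose running time $\tau^*$ has finite expectation, and consider the deviations $A_i\then{t}O_i$. If $\tau\le t$, no player loses by deviating. If $\tau>t$, the equilibrium rewards sum to at most $1/\tau$. If moreover $t+\tau^*<\tau$, then a player $i$ with $T(O_i)=\tau^*$ wins alone by deviating, and gets at least $1/(t+\tau^*)$. Hence
\[
\E\,\frac{\mathbf 1[\tau>t]}{\tau}\ \ge\ \E\,\frac{\mathbf 1[t+\tau^*<\tau]}{t+\tau^*}.
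\]
Multiply by $t$ and integrate over $0<t<H$. The left side becomes $\E[\tau_H^2/(2\tau)]\le\E\,\tau_H/2$. The right side becomes at least
\[
\E\int_0^{(\tau_H-\tau^*)_+}\frac{t\,dt}{t+\tau^*}=\E\bigl[\tau^*\psi(\tau_H/\tau^*)\bigr],
\]
where $\psi(y)=y-1-\ln y$ for $y\ge1$, and $\psi(y)=0$ for $y<1$. The function $\psi$ is convex, and its tangent at $\kappa$ gives $\psi(y)\ge(1-1/\kappa)y-\ln\kappa$. Therefore $(1/2-1/\kappa)\,\E\,\tau_H\le\ln\kappa\cdot\E\,\tau^*$. As $\ln\kappa=(\kappa-2)/2$, this says that $\E\,\tau_H\le\kappa\,\E\,\tau^*$. Now let $H\to\infty$.
\end{proof}

\subsection{Collusion under Public Moves}

\thmWatch*
\begin{proof}
Since players act only while the treasure is missing, we may compute rewards by letting the play continue until all boxes are open. In units of $1/n$, a player gains $1$ for each box that it opens first, with ties shared.

The profile is as follows. Everyone idles for $D$ rounds. After that, in each round, every player opens a uniformly random unopened box. By symmetry each player gets $n/k$. If a single player opens a box during the first $D$ rounds, the others \emph{punish} it from then on. While $m\ge k$ boxes are unopened, the punishers split these boxes into $k-1$ nonempty groups by a fixed rule, and each opens a uniformly random box in its own group. Once $m<k$, they open all remaining boxes.

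Define the \emph{excess} of a deviator in a round as its gain minus $1/k$ times the number of boxes first opened in that round. Its total gain is $n/k$ plus its total excess. So we must show that the expected total excess is at most $0$.

Suppose that the deviator idles through round $D$. In each later round, its expected excess is $0$ by symmetry if it picks an unopened box, and is negative otherwise.

Suppose that it opens a box earlier. Its excess is at most $1$ in that round, and at most $1$ in the final round with $m<k$, if there is one. Consider a punishment round with $m\ge k$. If the deviator alone opens a new box, then $k$ boxes are opened and its excess is $0$. Otherwise its excess is at most $\frac12-\frac{k-1}k\le-\frac16$. Whatever it does, the second case has probability at least $1/m$.

During the punishment, $m$ starts at $n-1$ and drops by at most $k$ per round. Over the rounds with $m\ge k$, the intervals $[m,m+k-1]$ therefore cover all integers from $2k$ to $n-1$. Hence the sum of $1/m$ over these rounds is at least
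\[
\frac1k\sum_{j=2k}^{n-1}\frac1j\ \ge\ \frac1k\ln\frac n{2k}\ \ge\ 12 .
\]
The expected total excess is thus at most $2-12/6=0$.
\end{proof}

\section{Future Work and Open Questions}

Theorem~\ref{thm:main} determines the threshold and the limit, but not the exact price of anarchy for each finite $k$. For two players, free restarts and budget $1$, we only know that it lies between $4$ and $5$.

We do not know whether the constants in Theorems~\ref{thm:known} and~\ref{thm:unequal} are tight. In both settings the box problem gives a lower bound that tends to $4$. In particular, it is open whether some mechanism achieves $4$ for unequal players. It is also open whether a time-dependent prize can improve on $7+4\sqrt3$ in unknown graphs.

Theorem~\ref{thm:watch} uses public moves, and threats that need not be credible. It does not settle the case of subgame perfect equilibria. Nor does it settle the weaker feedback suggested in \cite{KR}, in which a player learns only whether a box that it opens was opened before. It would be interesting to know how much the players must see of each other before a race stops being efficient.

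\appendix

\section{A Lower Bound for Anonymous Mechanisms}\label{apx:anon}

Consider the box game with $M$ boxes and a finite horizon of at least $M$ rounds. A mechanism is \emph{anonymous} if its rewards are invariant under renaming the players. It then defines a finite symmetric game, which has a symmetric equilibrium \cite{Nash}. As observed in \cite{KR}, it is therefore enough to bound the performance of symmetric profiles. The following lemma is not new. It is a finite version of \cite[Theorem~4]{FKR16}, with the same choice of weights.

\begin{lemma}
Fix $k\ge2$, and let box $x\in\{1,\dots,M\}$ hold the treasure with probability proportional to $x^{-2}$. If $k$ searchers independently run the same randomized strategy, then $\E\,\tau\ge\bigl(4k^2/(k+1)^2-o(1)\bigr)\OPT_1$ as $M\to\infty$.
\end{lemma}
\begin{proof}
We omit the normalizing constant of the prior, and let hidden constants depend on $k$. A team that opens the boxes in order has cost $\sum_xx^{-2}\lceil x/k\rceil=(\ln M)/k+O(1)$.

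Fix a round $t\ge1$ with $y:=(k+1)t/2\le M$. Let $q_x$ be the probability that one searcher has not opened box $x$ by round $t$, so that $\sum_x(1-q_x)\le t$. Set $n_x=\min\bigl(1,(x/y)^{2/(k-1)}\bigr)$. Comparison with an integral gives
\[
\sum_{x\le y}n_x=\frac{k-1}{k+1}\,y+O(1),\qquad\text{and so}\qquad\sum_x(1-n_x)=t+O(1).
\]
By convexity, $q_x^k\ge n_x^k+kn_x^{k-1}(q_x-n_x)$. For $x\le y$ we have $x^{-2}n_x^{k-1}=y^{-2}$. For $x>y$ we have $x^{-2}n_x^{k-1}\le y^{-2}$ and $q_x-n_x\le0$. Therefore
\begin{align*}
\sum_xx^{-2}q_x^k
&\ \ge\ y^{-2}\sum_{x\le y}n_x+\sum_{y<x\le M}x^{-2}+ky^{-2}\sum_x(q_x-n_x)\\
&\ \ge\ \frac{2k}{(k+1)y}-\frac1M-O(y^{-2})
\ =\ \frac{4k}{(k+1)^2t}-\frac1M-O(t^{-2}).
\end{align*}
The left side is the weight of the event $\tau>t$. Summing over $t\le2M/(k+1)$ shows that the cost of the symmetric profile is at least $\frac{4k}{(k+1)^2}\ln M-O(1)$.
\end{proof}

\end{document}
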